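\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption*}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\title[$*$-isomorphisms preserve the determinant]{An elementary proof that $*$-isomorphisms of Leavitt path algebras over $\Z$ preserve the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
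Johansen and S{\o}rensen proved that, for finite strongly connected graphs with Condition (L), the $*$-algebra $L_\Z(E)$ determines the sign of $\det(I-A_E)$. Consequently $L_{2,\Z}$ and $L_{2-,\Z}$ are not $*$-isomorphic. We give a short algebraic proof that needs no $C^*$-algebras, groupoids or dynamics. A $*$-isomorphism makes the generators of one graph, suitably refined, homogeneous for the grading of the other. The two graphs then give square presentation matrices for the same module over a Laurent polynomial ring, and we compare their determinants. The proof covers all the coefficient rings of the original theorem and all finite graphs without sinks.
\end{abstract}

\maketitle

\section{Introduction}

Why should the Leavitt path algebra of a graph $E$ remember the integer $\det(I-A_E)$? The basic test case consists of the graph $E_2$ with one vertex and two loops and its Cuntz splice $E_{2-}$. Their adjacency matrices are
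\[
  A_{E_2}=\begin{pmatrix}2\end{pmatrix},\qquad
  A_{E_{2-}}=\begin{pmatrix}2&1&0\\1&1&1\\0&1&1\end{pmatrix},
\]
and their Leavitt path algebras over a ring $R$ are written $L_{2,R}$ and $L_{2-,R}$. The two determinants have opposite signs, yet the graph $C^*$-algebras are isomorphic by a theorem of R{\o}rdam \cite{Rordam}. Johansen and S{\o}rensen \cite[Corollaries 6.4 and 6.5]{JS} discovered that the sign does survive in the $*$-algebra $L_R(E)$ when $R$ is $\Z$ or a similar subring of $\C$. Our purpose is to give an elementary proof of their theorem.

We first recall how it has been proved so far. In \cite{JS}, a normal form for unitaries is used to show that all projections lie in the diagonal. A $*$-isomorphism then extends to a diagonal preserving isomorphism of $C^*$-algebras, to which a theorem of Matsumoto and Matui \cite[Theorem 3.6]{MM} applies. Carlsen \cite{Carlsen} extended the result on projections to all graphs, and Steinberg \cite{SteinbergNote} reduced its proof to a few lines by working in groupoid algebras. One can also recover the groupoid without passing to $C^*$-algebras, see for instance \cite{SteinbergDiagonal}. What remains is the passage from the groupoid to the determinant. In \cite{MM}, the groupoid is shown to determine an ordered cohomology group. This group determines the flow equivalence class by the theorem of Boyle and Handelman \cite{BH}, and hence the determinant by that of Parry and Sullivan \cite{PS}. In a sequel \cite{MMzeta}, Matsumoto and Matui analyze the cocycles and periodic points of a continuous orbit equivalence. They prove that the cocycles have positive classes, and that the zeta function of one shift is a weighted zeta function of the other.

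Our main result is Theorem \ref{thm: main}, and it has two ingredients. Proposition \ref{prop: homogeneous} says that if $L_R(E)=L_R(F)$ as $*$-algebras, then the generators attached to some higher block graph $G$ of $E$ are homogeneous for the grading given by $F$. Theorem \ref{thm: graded} says that, in the presence of Condition (L), homogeneity alone forces
\begin{equation}\label{eq: identity}
  \det(I-A_G(t))=\det(I-tA_F),
\end{equation}
where $A_G(t)$ records the degrees of the edges of $G$. The reason is that both matrices present the degree zero part of the algebra modulo twisted commutators. We then put $t=1$.

Identity \eqref{eq: identity} is an algebraic counterpart of the zeta function identity of \cite{MMzeta}, which is the closest earlier work. The simplification lies in how it is reached. We do not reconstruct a groupoid or an orbit equivalence, we do not match periodic orbits, and we use neither ordered cohomology nor flow equivalence. Besides linear algebra and the first properties of $L_R(E)$, the only quoted result is Fitting's lemma on presentations of modules.

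Several of the tools are borrowed. The comparison of coefficients in Lemma \ref{lem: one term} is the idea behind \cite[Proposition 4.4]{JS}, where it is credited to Chris Smith, and it also drives \cite{Carlsen, SteinbergNote}. Proposition \ref{prop: presentation} is a twisted version of the degree zero part of Ara and Corti\~nas' computation of $HH_0$ \cite[Theorem 4.4]{AraCortinas}. The cokernel occurring there is familiar from graded $K$-theory as the Bowen--Franks module \cite{ArnoneCortinas, Hazrat}. Reading invariants off a polynomial matrix $I-A(t)$ is a standard technique in symbolic dynamics, see \cite{BW}.

\section{Preliminaries}

\begin{assumption*}
All graphs $E=(E^0,E^1,r,s)$ are finite and have no sinks, and $R$ is an integral domain of characteristic $0$.
\end{assumption*}

We write $A_E(v,w)$ for the number of edges from $v$ to $w$, and $E^n$ for the set of paths $e_1\cdots e_n$, where $r(e_i)=s(e_{i+1})$. A \emph{closed path} is a path $c$ of positive length with $s(c)=r(c)$. \emph{Condition (L)} asks that every cycle have an exit. Equivalently, every closed path visits a vertex that emits at least two edges.

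We will meet several systems of generators for a single algebra, so we give such systems a name.

\begin{definition}\label{def: frame}
An \emph{$E$-frame} in a unital $R$-algebra $L$ is a generating family $\{v,e,e^*\mid v\in E^0,\ e\in E^1\}$ in which the $v$ are $R$-linearly independent orthogonal idempotents with sum $1$, and
\begin{enumerate}[(i)]
 \item $s(e)e=e=er(e)$ and $r(e)e^*=e^*=e^*s(e)$,
 \item $e^*f=\delta_{e,f}\,r(e)$,
 \item $v=\sum_{s(e)=v}ee^*$.
\end{enumerate}
\end{definition}

The Leavitt path algebra $L_R(E)$ is the universal algebra on orthogonal idempotents $v$ and elements $e,e^*$ satisfying (i)--(iii). Its generators form an $E$-frame, and it has a \emph{standard grading} in which $v,e,e^*$ have degrees $0,1,-1$ (\cite[Propositions 3.4 and 4.7]{Tomforde}). When $R\subseteq\C$ is closed under complex conjugation, $L_R(E)$ carries the conjugate linear involution that fixes each $v$ and exchanges $e$ with $e^*$. A \emph{$*$-isomorphism} is an $R$-algebra isomorphism respecting the involutions, and a \emph{projection} is a self-adjoint idempotent.

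For a path $\alpha=e_1\cdots e_n$ put $\alpha^*=e_n^*\cdots e_1^*$. The relations have the following familiar consequences for any $E$-frame in $L$.
\begin{enumerate}[(a)]
 \item $\beta^*\alpha=0$ unless one of the paths $\alpha,\beta$ extends the other. If $|\alpha|=|\beta|$, then $\beta^*\alpha=\delta_{\alpha,\beta}\,r(\alpha)$, so the paths of a given length are linearly independent.
 \item $\sum_{\beta\in E^n}\beta\beta^*=1$ for every $n$.
 \item $L$ is spanned by the $\alpha\beta^*$ with $r(\alpha)=r(\beta)$ and $|\beta|\ge1$. Hence, for fixed $x\in L$ and all sufficiently long paths $\gamma$, the element $x\gamma$ is a linear combination of paths with range $r(\gamma)$.
\end{enumerate}

For $m\ge1$, the \emph{higher block graph} $E^{[m]}$ has vertex set $E^m$ and edge set $E^{m+1}$, the edge $e_0\cdots e_m$ going from $e_0\cdots e_{m-1}$ to $e_1\cdots e_m$. We put $E^{[0]}=E$. The next lemma is standard (cf.\ \cite{BatesPask} and \cite[Chapter 2]{LindMarcus}).

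\begin{lemma}\label{lem: blocks}
Let $m\ge1$. The graph $E^{[m]}$ has no sinks, it satisfies Condition (L) if $E$ does, and $\det(I-A_{E^{[m]}})=\det(I-A_E)$. The elements
\begin{equation}\label{eq: block frame}
  \mu\mu^*,\qquad e\mu\mu^*,\qquad \mu\mu^*e^*\qquad(\mu\in E^m,\ e\mu\in E^{m+1})
\end{equation}
form an $E^{[m]}$-frame in $L_R(E)$.
\end{lemma}
\begin{proof}
A vertex $\mu$ of $E^{[m]}$ emits as many edges as the vertex $r(\mu)$ of $E$, and taking last edges sends closed paths in $E^{[m]}$ to closed paths in $E$. This gives the first two claims. If $S$ and $T$ are the $E^0\times E^1$ and $E^1\times E^0$ incidence matrices of $s$ and $r$, then $A_E=ST$ and $A_{E^{[1]}}=TS$. Since $\det(I-ST)=\det(I-TS)$ and $E^{[k+1]}=(E^{[k]})^{[1]}$, the determinants agree.

By (a) and (b), the $\mu\mu^*$ are linearly independent orthogonal idempotents with sum $1$. For $\nu=e\mu\in E^{m+1}$, write $x_\nu=\nu\mu^*$ and $x_\nu^*=\mu\nu^*$. Relation (i) is immediate, and (ii) and (iii) follow from $x_\nu^*x_{\nu'}=\delta_{\nu,\nu'}\,\mu\mu^*$ and $x_\nu x_\nu^*=\nu\nu^*$. By (b), each of $v,e,e^*$ is a sum of elements from \eqref{eq: block frame}, so these generate.
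\end{proof}

The coefficient rings of the main theorem are those of \cite{JS}.

\begin{definition}
A unital subring $R\subseteq\C$ closed under complex conjugation has an \emph{essentially unique partition of the unit} if every solution of $\sum_{i=1}^n|\lambda_i|^2=1$ in $R$ has only one nonzero $\lambda_i$. Following \cite{SteinbergNote}, we call such rings \emph{kind}.
\end{definition}

\noindent For example, $\Z$ and $\Z[i]$ are kind.

\section{The Determinant for Graded Algebras}\label{sec: graded}

In this section we show that $\det(I-tA_F)$ can be computed from other homogeneous frames in $L_R(F)$. No involution is needed for this.

\subsection{Twisted commutators}

Put $\Lambda=R[t,t^{-1}]$.

\begin{definition}
Let $L=\bigoplus_{n\in\Z}L_n$ be a graded $R$-algebra. We let $H(L)$ be the quotient of the $\Lambda$-module $L_0[t,t^{-1}]$ by the submodule spanned by the \emph{twisted commutators}
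\[
  xy-t^nyx\qquad(n\in\Z,\ x\in L_n,\ y\in L_{-n}).
\]
An $E$-frame in $L$ is \emph{homogeneous} if its vertices lie in $L_0$ and there are integers $d(e)$ with $e\in L_{d(e)}$ and $e^*\in L_{-d(e)}$. In that case we extend $d$ additively to paths and define an $E^0\times E^0$ matrix over $\Lambda$ by
\[
  A_E(t)(v,w)=\sum_{s(e)=v,\ r(e)=w}t^{d(e)}.
\]
A homogeneous frame is \emph{positive} if $d(c)>0$ for all closed paths $c$.
\end{definition}

\noindent Note that $A_E(1)=A_E$, and that $H(L)$ is defined without reference to a frame.

\begin{proposition}\label{prop: presentation}
For any positive $E$-frame in a graded algebra $L$, there is an isomorphism of $\Lambda$-modules $H(L)\cong\coker(I-A_E(t))$, where the matrix acts on row vectors.
\end{proposition}
\begin{proof}
Define a $\Lambda$-linear endomorphism of $W=L_0[t,t^{-1}]$ by
\[
  \Theta(x)=\sum_{e\in E^1}t^{d(e)}e^*xe .
\]
We claim that $H(L)=W/(1-\Theta)W$. For $x\in L_0$, the element
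\[
  x-\Theta(x)=\sum_{e\in E^1}\bigl(e(e^*x)-t^{d(e)}(e^*x)e\bigr)
\]
is a sum of twisted commutators. Conversely, write $\equiv$ for congruence modulo $(1-\Theta)W$. For $y$ of degree $0$, $-d(e)$ and $d(e)$, respectively, we have
\begin{align*}
  vy&\equiv\Theta(vy)=\Theta(yv)\equiv yv,\\
  ey&\equiv\Theta(ey)=t^{d(e)}r(e)ye\equiv t^{d(e)}ye,\\
  ye^*&\equiv\Theta(ye^*)=t^{d(e)}e^*y\,r(e)\equiv t^{d(e)}e^*y,
\end{align*}
where the first line is used to move $r(e)$ in the other two. Thus each generator $x$, of degree $n$ say, satisfies $xy\equiv t^nyx$ for all $y\in L_{-n}$. This property passes to products, since $xx'y\equiv t^nx'yx\equiv t^{n+n'}yxx'$. It therefore holds for all homogeneous $x$, which proves the claim.

Let $V\subseteq W$ be the free $\Lambda$-module on the vertices. It is invariant under $\Theta$, which acts on it by the matrix $A_E(t)$. By (c), $L_0$ is spanned by the $\alpha\beta^*$ with $r(\alpha)=r(\beta)$, $d(\alpha)=d(\beta)$ and $|\beta|\ge1$. Neither of two such paths can properly extend the other, since the extra piece would be a closed path of degree $0$. So (a) gives
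\[
  \Theta^{|\beta|}(\alpha\beta^*)=t^{d(\beta)}\beta^*\alpha=\delta_{\alpha,\beta}\,t^{d(\beta)}r(\beta)\in V .
\]
Hence $\Theta$ is locally nilpotent on $W/V$, and $1-\Theta$ is bijective on $W/V$. Surjectivity says that $W=V+(1-\Theta)W$, and injectivity gives $V\cap(1-\Theta)W=(1-\Theta)V$. Therefore $H(L)\cong V/(1-\Theta)V$.
\end{proof}

Fitting's lemma \cite[Corollary-Definition 20.4]{Eisenbud} has the following special case: if two square matrices over a commutative ring, possibly of different sizes, have isomorphic cokernels, then their determinants generate the same ideal.

\begin{corollary}\label{cor: same polynomial}
If a graded algebra has a positive $E$-frame and a positive $F$-frame, then $\det(I-A_E(t))=\det(I-A_F(t))$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop: presentation} and Fitting's lemma, the determinants differ by a unit of the domain $\Lambda$, that is, by a factor $\lambda t^k$ with $\lambda\in R^\times$. In the expansion of either determinant, every term other than the initial $1$ has the form $\pm t^{d(c_1)+\dots+d(c_j)}$ for a nonempty set of disjoint cycles $c_1,\dots,c_j$. By positivity, both determinants are polynomials with constant term $1$. Hence $\lambda t^k=1$.
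\end{proof}

\subsection{The standard grading}

For the standard grading, positivity follows from Condition (L) by counting ranks. The rank of an $R$-module is its dimension after tensoring with the field of fractions.

\begin{theorem}\label{thm: graded}
Give $L_R(F)$ its standard grading, and let $G$ be a graph satisfying Condition (L). Then every homogeneous $G$-frame in $L_R(F)$ is positive and satisfies
\[
  \det(I-A_G(t))=\det(I-tA_F).
\]
\end{theorem}
\begin{proof}
The defining $F$-frame is positive and has matrix $tA_F$. By Corollary \ref{cor: same polynomial}, it suffices to prove that the $G$-frame is positive.

Let $c$ be a closed path in $G$ based at $v$, and put $k=d(c)$ and $q=v-cc^*$. Then $qc=0$. Since $c$ has an exit and $G$ has no sinks, some path $\nu\ne c$ of length $|c|$ starts at $v$. We have $q\nu=\nu$, so $q\ne0$.

Let $P_n\subseteq L_R(F)$ be the free $R$-module with basis $F^n$. By (c), for all large $n$,
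\[
  vP_n\subseteq P_n,\qquad qP_n\subseteq P_n,\qquad cP_n\subseteq P_{n+k}.
\]
As $F$ has no sinks, right multiplication by $\sum_{f\in F^1}f$ embeds $P_n$ in $P_{n+1}$, and hence embeds $vP_n$ in $vP_{n+1}$. So $\rank vP_n$ is eventually nondecreasing in $n$.

On the other hand, $c^*c=v$ and $vc=c$, so left multiplication by $c$ embeds $vP_n$ in $vP_{n+k}$. The image is annihilated by $q$. But $q(vP_{n+k})=qP_{n+k}$ is nonzero by (b), and it has positive rank since it lies in a free module. Thus $\rank vP_n<\rank vP_{n+k}$ for all large $n$, which forces $k>0$.
\end{proof}

\begin{example}
Let $a,b$ be the loops of $E_2$. The vertices $aa^*,bb^*$ and the edges $aaa^*,abb^*,ba^*$, together with $aa^*a^*,bb^*a^*,ab^*$, form a homogeneous frame in $L_{2,R}$. Its matrix is $A_G(t)=\left(\begin{smallmatrix}t&t\\1&0\end{smallmatrix}\right)$, and indeed $\det(I-A_G(t))=1-2t$. The last edge shows that individual edges of a positive frame need not have positive degree.
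\end{example}

\section{Projections and Edges in $L_R(E)$}

We now use the involution to produce a homogeneous frame. The hypothesis that $R$ is kind enters only through the following lemma.

\begin{lemma}\label{lem: one term}
Let $R$ be kind and let $x_1,\dots,x_k\in L_R(E)$ satisfy $\sum_ix_i^*x_i=1$. For every sufficiently long path $\beta$, exactly one of $x_1\beta,\dots,x_k\beta$ is nonzero, and that element is a scalar multiple of a path.
\end{lemma}
\begin{proof}
By (c), we may write $x_i\beta=\sum_\alpha\lambda_{i,\alpha}\alpha$, summing over distinct paths with range $r(\beta)$. Then
\[
  r(\beta)=\sum_i(x_i\beta)^*(x_i\beta)=\sum_{i,\alpha,\gamma}\overline{\lambda_{i,\alpha}}\lambda_{i,\gamma}\,\alpha^*\gamma .
\]
The terms of degree $0$ are those with $|\alpha|=|\gamma|$, so (a) gives $\sum_{i,\alpha}|\lambda_{i,\alpha}|^2=1$. Hence exactly one $\lambda_{i,\alpha}$ is nonzero.
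\end{proof}

\begin{proposition}\label{prop: homogeneous}
Let $R$ be kind, and identify $L_R(E)$ with $L_R(F)$ by a $*$-isomorphism. For large $m$, the $E^{[m]}$-frame \eqref{eq: block frame} is homogeneous for the standard grading of $L_R(F)$.
\end{proposition}
\begin{proof}
All degrees refer to the standard grading of $L_R(F)$. We apply Lemma \ref{lem: one term} three times.

First, apply it in $L_R(F)$ to $p$ and $1-p$, where $p$ is any projection. For large $n$ and $\beta\in F^n$ we get $p\beta\in\{0,\beta\}$. So $p=\sum_{\beta\in F^n}p\beta\beta^*$ has degree $0$.

Next, apply it in $L_R(F)$ to $e$ and $1-r(e)$, for each $e\in E^1$. We obtain an $n$ such that $e\beta$ is homogeneous for all $e\in E^1$ and $\beta\in F^n$.

Finally, fix this $n$ and apply the lemma in $L_R(E)$ to the projections $\beta\beta^*$, $\beta\in F^n$, whose sum is $1$. For large $m$, each $\mu\in E^m$ satisfies $\mu=\beta\beta^*\mu$ for some $\beta\in F^n$. Then
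\[
  e\mu\mu^*=(e\beta)\,\beta^*\,(\mu\mu^*)
\]
is a product of homogeneous elements, since the projection $\mu\mu^*$ has degree $0$. Its adjoint $\mu\mu^*e^*$ is homogeneous of the opposite degree.
\end{proof}

\section{Conclusions}

\begin{theorem}\label{thm: main}
Let $E,F$ be finite graphs without sinks. Let $R$ be a unital subring of $\C$ that is closed under complex conjugation and has an essentially unique partition of the unit. If $L_R(E)$ and $L_R(F)$ are $*$-isomorphic, then
\[
  \det(I-A_E)=\det(I-A_F).
\]
\end{theorem}
\begin{proof}
If a graph has a cycle without an exit, then the rows of $I-A$ indexed by the vertices of that cycle sum to zero. So both determinants vanish if both graphs fail Condition (L). By symmetry, we may therefore assume that $E$ satisfies it.

By Lemma \ref{lem: blocks} and Proposition \ref{prop: homogeneous}, Theorem \ref{thm: graded} applies to $G=E^{[m]}$ for large $m$. Putting $t=1$ there gives
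\[
  \det(I-A_E)=\det(I-A_G)=\det(I-A_F).\qedhere
\]
\end{proof}

Essential graphs have no sinks, so Theorem \ref{thm: main} contains \cite[Corollary 6.4]{JS}, which asserts equality of the signs for finite, essential, strongly connected graphs with Condition (L). We do not claim the wider statement as new, since reducible graphs can also be treated dynamically, see \cite{Carlsen, CEOR}.

\begin{corollary}[{\cite[Corollary 6.5]{JS}}]
For every kind ring $R$, and in particular for $R=\Z$, there is no $*$-isomorphism between $L_{2,R}$ and $L_{2-,R}$.
\end{corollary}
\begin{proof}
We have $\det(I-A_{E_2})=-1$, whereas
\[
  \det(I-A_{E_{2-}})=\det\begin{pmatrix}-1&-1&0\\-1&0&-1\\0&-1&0\end{pmatrix}=1.\qedhere
\]
\end{proof}

We finish by noting how much of the argument remains valid over a field.

\begin{remark}
Let $K$ be a field of characteristic $0$. Lemma \ref{lem: blocks} and all of Section \ref{sec: graded} apply to $K$. So a $K$-algebra isomorphism $L_{2-,K}\to L_{2,K}$, with or without regard to involutions, could not carry any of the frames \eqref{eq: block frame} to a homogeneous frame. This does not rule out an isomorphism, because Lemma \ref{lem: one term} fails over fields. For instance, $\frac12(a+ba)(a+ba)^*$ is a projection in $L_{2,\Q}$ that is not homogeneous.
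\end{remark}

\begin{thebibliography}{99}

\bibitem{AraCortinas}
P.~Ara and G.~Corti\~nas, \emph{Tensor products of Leavitt path algebras}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2629--2639.

\bibitem{ArnoneCortinas}
G.~Arnone and G.~Corti\~nas, \emph{Graded $K$-theory and Leavitt path algebras}, arXiv:2201.12400.

\bibitem{BatesPask}
T.~Bates and D.~Pask, \emph{Flow equivalence of graph algebras}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 367--382.

\bibitem{BH}
M.~Boyle and D.~Handelman, \emph{Orbit equivalence, flow equivalence and ordered cohomology}, Israel J. Math. \textbf{95} (1996), 169--210.

\bibitem{BW}
M.~Boyle and J.~B. Wagoner, \emph{Positive algebraic $K$-theory and shifts of finite type}, Modern dynamical systems and applications, Cambridge Univ. Press, 2004, 45--66.

\bibitem{Carlsen}
T.~M. Carlsen, \emph{$*$-isomorphism of Leavitt path algebras over $\Z$}, Adv. Math. \textbf{324} (2018), 326--335.

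\bibitem{CEOR}
T.~M. Carlsen, S.~Eilers, E.~Ortega and G.~Restorff, \emph{Flow equivalence and orbit equivalence for shifts of finite type and isomorphism of their groupoids}, J. Math. Anal. Appl. \textbf{469} (2019), 1088--1110.

\bibitem{Eisenbud}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{Hazrat}
R.~Hazrat, \emph{The dynamics of Leavitt path algebras}, J. Algebra \textbf{384} (2013), 242--266.

\bibitem{JS}
R.~Johansen and A.~P.~W. S{\o}rensen, \emph{The Cuntz splice does not preserve $*$-isomorphism of Leavitt path algebras over $\Z$}, J. Pure Appl. Algebra \textbf{220} (2016), 3966--3983.

\bibitem{LindMarcus}
D.~Lind and B.~Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge Univ. Press, 1995.

\bibitem{MM}
K.~Matsumoto and H.~Matui, \emph{Continuous orbit equivalence of topological Markov shifts and Cuntz--Krieger algebras}, Kyoto J. Math. \textbf{54} (2014), 863--877.

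\bibitem{MMzeta}
K.~Matsumoto and H.~Matui, \emph{Continuous orbit equivalence of topological Markov shifts and dynamical zeta functions}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 1557--1581.

\bibitem{PS}
W.~Parry and D.~Sullivan, \emph{A topological invariant of flows on $1$-dimensional spaces}, Topology \textbf{14} (1975), 297--299.

\bibitem{Rordam}
M.~R{\o}rdam, \emph{Classification of Cuntz--Krieger algebras}, $K$-Theory \textbf{9} (1995), 31--58.

\bibitem{SteinbergDiagonal}
B.~Steinberg, \emph{Diagonal-preserving isomorphisms of \'etale groupoid algebras}, J. Algebra \textbf{518} (2019), 412--439.

\bibitem{SteinbergNote}
B.~Steinberg, \emph{A note on projections in \'etale groupoid algebras and diagonal preserving homomorphisms}, arXiv:2311.05694.

\bibitem{Tomforde}
M.~Tomforde, \emph{Leavitt path algebras with coefficients in a commutative ring}, J. Pure Appl. Algebra \textbf{215} (2011), 471--484.

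\end{thebibliography}

\end{document}
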